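# Sharp dimension bounds for attractors of parabolic equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rezounenko and Zagalak constructed a compact global attractor for a parabolic equation with a smoothing nonlinearity and a state-dependent delay that is Lipschitz in a weak norm. We remove the smoothing assumption and allow the delay to be Lipschitz on $C([-r,0];D(A^\alpha))$ for any $\alpha\in[0,1)$. We construct global and exponential attractors in the norm of classical solutions. Our main result determines the largest possible dimension of the attractor up to a constant factor. It is linear in the maximal delay $r$, and its dependence on the Lipschitz constant of the delay changes at $\alpha=1/2$.

## 1. Introduction

### 1.1. Setting

Let $A$ be a self-adjoint operator in a real Hilbert space $H$, with orthonormal eigenbasis $(e_j)$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Put $N(\mu)=\#\{j:\lambda_j\le\mu\}$. The space $H_s$ has norm $\|x\|_s=\|A^sx\|$, and $\mathcal C_s=C([-r,0];H_s)$ has the maximum norm $|\cdot|_s$. With $u_t(\theta)=u(t+\theta)$, we study
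$$\dot u+Au=f(u_t),\qquad f(\varphi)=F\big(\varphi(-\eta(\varphi))\big)+G(\varphi(0)).\tag{1}$$
Our standing hypothesis is the following.

**(H)** For some $\alpha\in[0,1)$, the maps $F:H\to H$, $G:H_\alpha\to H$ and $\eta:\mathcal C_\alpha\to[0,r]$ are Lipschitz with constants $L$, $L_G$ and $\ell$. Also $\sup\|F\|+\sup\|G\|\le M$, where $M>0$.

For example, $F(u)(x)=b(u(x))$ is allowed in $H=L^2(\Omega)$, for bounded $\Omega$ and any bounded Lipschitz $b$. Two further conditions are used only where stated.

**(N)** $\|F(x)-F(y)\|\le L_*\|x-y\|_{-1/2}$.

**(W)** $\lambda_j\asymp j^{2/n}$, as for the Dirichlet Laplacian in a bounded domain of $\mathbb R^n$.

A *solution* is a function $u\in C([-r,\infty);H_\alpha)$ with $u(t)=e^{-At}u(0)+\mathcal If_u(t)$ for $t\ge0$, where
$$f_u(t)=f(u_t),\qquad \mathcal Ig(t)=\int_0^te^{-A(t-s)}g(s)\,ds .$$
We put
$$Y=C^1([-r,0];H)\cap\mathcal C_1,\qquad \mathfrak M=\{\varphi\in Y:\dot\varphi(0)+A\varphi(0)=f(\varphi)\}.$$
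We write $\dim_F$ and $\dim_H$ for the fractal (upper box) and Hausdorff dimensions in $Y$. Let $\mathcal A$ be the set of segments $u_0$ of solutions that are defined on all of $\mathbb R$ and bounded in $H_\alpha$.

### 1.2. Previous results

Rezounenko and Zagalak [1] treat $G=0$ and a bounded nonlocal term $F(u)=b(Bu)$ satisfying (N). Their delay satisfies
$$|\eta(\varphi)-\eta(\psi)|^2\le L_\eta^2\Big(q\|\varphi(0)-\psi(0)\|_{1/2}^2+\int_{-r}^0\|\varphi-\psi\|_{-1/2}^2\,d\theta\Big).\tag{2}$$
They prove well-posedness on a solution manifold $X$ with norm $\|\varphi\|_{C^1([-r,0];H_{-1/2})}+\|\varphi(0)\|_{1/2}$. They obtain a compact global attractor when $q=0$.

The strongest dimension result I know for such equations is due to Chueshov and Rezounenko [2]. They obtain finite-dimensional global and exponential attractors, and they allow unbounded dissipative nonlinearities. They require $\eta$ to be Lipschitz on $\mathcal C_0$, which does not cover $q>0$. They also require $F$ to be Lipschitz on $H_{-1/2}$, and their dimension result needs further Lipschitz conditions in negative norms. Their theorem asserts finiteness of the dimension without a quantitative bound.

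Classical solutions on $\mathfrak M$ for $\alpha=0$ are treated by Krisztin and Rezounenko [3]. Further results on existence, dissipativity and attractors are in [4, 5].

For *constant* delay, Hu and Caraballo [6] bound the dimension in terms of exponential dichotomy constants. Anikushin [7] obtains bounds linear in the delay for smooth ordinary delay equations such as the Mackey–Glass equation. I know of no earlier bound of sharp order for state-dependent delay.

### 1.3. New results

With a constant $C_0=C_0(\alpha,\lambda_1)$ fixed in Section 2, put
$$\Lambda=C_0LM\log(2+L+L_G+\ell M),\qquad K=\ell\Lambda .$$
If (N) holds, one may take $\Lambda=C_0L_*M$ instead. In both cases $\Lambda$ is an eventual Lipschitz constant of $t\mapsto F(u(t))$.

**Theorem 1.** *Assume (H).*

*(a) Every $\varphi\in\mathcal C_\alpha$ is the initial segment of a solution. For $\varphi\in\mathfrak M$ the solution is unique, and (1) generates a continuous semiflow $S_t$ on $\mathfrak M$.*

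*(b) The set $\mathcal A$ is compact in $Y$ and invariant. It attracts all solutions in the norm of $Y$, uniformly for initial data in bounded subsets of $\mathcal C_\alpha$. There is a compact positively invariant set $\mathcal E$, with $\mathcal A\subset\mathcal E\subset\mathfrak M$, that attracts in the same sense at an exponential rate.*

*(c) There are $c,C>0$, depending only on $\alpha$, with the following property. If $\mu>0$ and $L\mu^{-1}+L_G\mu^{\alpha-1}\le c$, then $\mathcal E$ can be chosen so that*
$$\dim_F\mathcal A\le\dim_F\mathcal E\le C(1+r\mu)\Big(1+N(\mu)+(K\mu^{\alpha-1})^p\Big),\qquad p=\max\Big\{2,\frac1{1-\alpha}\Big\}.\tag{3}$$

The condition on $\mu$ does not involve the delay. This is what makes (3) sharp.

**Theorem 2.** *Fix $A$ satisfying (W) and $\alpha\in[0,1)$. Let $G=0$ and $r\ge1$, and put*
$$\gamma=\frac{2n+4}{n+4-4\alpha}\quad\text{if }\alpha\le\tfrac12,\qquad\qquad \gamma=\frac1{1-\alpha}\quad\text{if }\alpha\ge\tfrac12 .$$
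*There are $c,C,C_1>0$, depending only on $A$ and $\alpha$, such that the following hold.*

*(a) Every equation satisfying (H) has $\dim_F\mathcal A\le Cr\,(1+L^{1+n/2}+K^\gamma)$.*

*(b) For every $L\ge C_1$ there is an equation with $M=1$, constant delay and $\dim_H\mathcal A\ge c\,rL^{1+n/2}$.*

*(c) For every $\ell\ge C_1$ there is an equation satisfying (H) and (N), with $M,L,L_*\le C_1$ and $\dim_H\mathcal A\ge c\,r\ell^\gamma$.*

In (b) we have $K=0$, and in (c) we have $K\le C\ell$. So, for large prescribed upper bounds $L$ and $K$, the supremum of either dimension is
$$\asymp\ r\,\big(L^{1+n/2}+K^\gamma\big).$$
For comparison, treating the state dependence like the general Lipschitz term $G$ would force $\mu^{1-\alpha}\gtrsim K$ and give the exponent $(1+n/2)/(1-\alpha)$. At $\alpha=1/2$, which corresponds to $q>0$, that exponent is $n+2$. The true exponent is $2$ in every space dimension.

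**Corollary 3.** *(a) Theorem 2 of [1] holds for every $q\ge0$. The system there also has an exponential attractor. Both attractors attract in $Y$ and have fractal dimension at most $C(1+r)(1+L_\eta^2(q+r))$, with $C$ independent of $r$, $q$ and $\eta$.*

*(b) The global attractor constructed in [2] has finite fractal dimension in $Y$, without the additional Lipschitz conditions imposed there for finite dimensionality.*

The main contributions are (3) and Theorem 2. Theorem 1(a) is a routine extension of [3].

Sharpness refers to the Lipschitz class (H) and the parameters $r,L,K$. I do not claim it for smoother classes or in terms of the constant $L_\eta$ in (2). For fixed $L$ and $M$ without (N), the upper and lower bounds in terms of $\ell$ differ by a power of $\log\ell$.

The upper bound combines random sampling in the style of Maurey's empirical method [8] with the idea of observing a system through a channel of finite capacity [9]. The treatment of low modes and the construction of $\mathcal E$ from coverings follow standard lines [10].

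## 2. Regularity and the global attractor

Put $\nu=(1-\alpha)/2$. In this section $C$ depends only on $\alpha$ and $\lambda_1$, unless stated otherwise.

**Lemma 4.** *Let $g:[0,T]\to H$ be measurable with $\|g\|\le m$.*

*(i) For $0\le\beta<1$ we have $\|\mathcal Ig(t)\|_\beta\le C(\beta,\lambda_1)m$. Also $\|\mathcal Ig(t)-\mathcal Ig(s)\|_\alpha\le Cm|t-s|^\nu$.*

*(ii) If also $\|g(t)-g(s)\|\le Q|t-s|^{\nu^2}$, then $\mathcal Ig\in C^1([0,T];H)\cap C([0,T];H_1)$ and*
$$\|A\mathcal Ig(t)\|+\|(\mathcal Ig)'(t)\|\le Cm\log(2+Q/m).$$

*Proof.* We use $\|A^\beta e^{-As}\|\le Cs^{-\beta}e^{-\lambda_1s/2}$ for $0\le\beta\le1$. This gives the first bound in (i). For $s<t$,
$$\mathcal Ig(t)-\mathcal Ig(s)=(e^{-A(t-s)}-1)\mathcal Ig(s)+\int_s^te^{-A(t-\xi)}g(\xi)\,d\xi .$$
The second bound follows, because $\|(e^{-Ah}-1)x\|_\alpha\le h^\nu\|x\|_{\alpha+\nu}$ and $\alpha+\nu<1$.

The regularity in (ii) is the classical theorem for analytic semigroups with Hölder forcing [11, Theorem 4.3.5]. For the bound, write
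$$A\mathcal Ig(t)=(1-e^{-At})g(t)+\int_0^tAe^{-As}\big(g(t-s)-g(t)\big)\,ds .$$
The integrand has norm at most $Cs^{-1}e^{-\lambda_1s/2}\min\{2m,Qs^{\nu^2}\}$. Split the integral at $s=\min\{1,(m/Q)^{1/\nu^2}\}$, and use $(\mathcal Ig)'=g-A\mathcal Ig$. ∎

We need two consequences of (H). First, suppose that $u$ is $\nu$-Hölder in $H_\alpha$ on $[t_0-r,T]$ with constant $R$. Then $|\eta(u_t)-\eta(u_s)|\le\ell R|t-s|^\nu$. Treating $|t-s|\le1$ and $|t-s|>1$ separately, we find that $f_u$ is $\nu^2$-Hölder on $[t_0,T]$ with constant
$$Q=2M+CR(L+L_G)(1+\ell R).\tag{4}$$

Second, let $u,v$ be solutions such that $F\circ v$ is $\Lambda'$-Lipschitz on $[-r,T]$. Adding and subtracting $F(v(t-\eta(u_t)))$ gives
$$\|f_u(t)-f_v(t)\|\le(L\lambda_1^{-\alpha}+L_G+\ell\Lambda')\,|u_t-v_t|_\alpha .$$
Since $s^{-\alpha}$ is integrable at $0$, Duhamel's formula on successive short intervals yields
$$|u_t-v_t|_\alpha+\|f_u(t)-f_v(t)\|\le C'|u_0-v_0|_\alpha\qquad(0\le t\le T).\tag{5}$$
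Here $C'$ depends on $T$, $\Lambda'$ and the data of the equation.

**Proof of Theorem 1(a).** The map $f:\mathcal C_\alpha\to H$ is bounded and continuous. Hence the Duhamel map is continuous on $\{u\in C([-r,1];H_\alpha):u_0=\varphi\}$. Its range is relatively compact by Lemma 4(i) and the Arzelà–Ascoli theorem. Schauder's theorem gives a solution up to time $1$, and repeating the argument gives a global solution.

Let $\varphi\in\mathfrak M$. By the inequality $\|x\|_\alpha\le\|x\|^{1-\alpha}\|x\|_1^\alpha$, both $\varphi$ and $e^{-At}\varphi(0)$ are $(1-\alpha)$-Hölder in $H_\alpha$. Lemma 4 and (4) show that every solution starting at $\varphi$ lies in $C^1([0,T];H)\cap C([0,T];H_1)$. The compatibility condition extends this regularity to $[-r,T]$. Uniqueness now follows from (5).

If initial data in $\mathfrak M$ converge in $Y$, their forcing terms converge uniformly on $[0,T]$ by (5). Their Hölder constants stay bounded by (4). Lemma 4(ii) gives convergence in $C^1([-r,T];H)\cap C([-r,T];H_1)$, so the semiflow is jointly continuous. ∎

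**An absorbing family.** Consider all solutions with data in a bounded subset of $\mathcal C_\alpha$. By Lemma 4(i) and the decay of $e^{-At}$, after a common time $t_1$ they are $\nu$-Hölder in $H_\alpha$ with constant $CM$. Restart Duhamel's formula at $t_1+r$ and apply (4) and Lemma 4(ii). After a further common time,
$$\|\dot u\|+\|Au\|\le V:=C_0M\log(2+L+L_G+\ell M).$$
By Lemma 4(i), eventually also
$$\|\dot u\|_{-1/2}\le\|u\|_{1/2}+\lambda_1^{-1/2}M\le C_0M.$$
These two estimates fix $C_0$. They show that $F\circ u$ is eventually $\Lambda$-Lipschitz, for either definition of $\Lambda$.

Let $\mathcal S$ be the set of solutions such that, on all of $[-r,\infty)$,
$$\|u\|_1\le V,\qquad u\text{ is }V\text{-Lipschitz in }H,\qquad F\circ u\text{ is }\Lambda\text{-Lipschitz}.$$
This set is invariant under forward shifts. It contains all sufficiently late shifts of any solution, uniformly for bounded data. Its elements are uniformly $(1-\alpha)$-Hölder in $H_\alpha$. By Arzelà–Ascoli it is compact for locally uniform convergence in $H_\alpha$.

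For $u,v\in\mathcal S$, estimates (4), (5) and Lemma 4(ii) give
$$\|u_{r+1}-v_{r+1}\|_Y\le C'\,d\log(2+1/d),\qquad d=|u_0-v_0|_\alpha ,\tag{6}$$
where $C'$ depends on the data of the equation. Hence $\mathcal B=\{u_{r+1}:u\in\mathcal S\}\subset\mathfrak M$ is compact in $Y$, positively invariant and absorbing.

Therefore $\bigcap_{t\ge0}S_t\mathcal B$ is compact, invariant and attracting in the sense of Theorem 1(b). By invariance, its points lie on bounded entire solutions. Conversely, absorption places every segment of a bounded entire solution in $\mathcal B$, and hence in every $S_t\mathcal B$. So this intersection equals $\mathcal A$.

## 3. The coding estimate

### 3.1. Rescaling

Put $h=4/\mu$ and $a=\max\{\alpha,\frac12\}$, so that $p=1/(1-a)$. We take $h$ as the unit of time. Thus $A,F,G$ are multiplied by $h$, while $r$ and the delay are divided by $h$. We keep the same letters for the rescaled objects, but $L,L_G,\ell,\Lambda,K$ and $N(\mu)$ keep their original values.

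With the rescaled $A$, define $\|x\|_*=\|(1+A)^ax\|$, and let $|\cdot|_*$ be the corresponding maximum norm on segments. Then $\|x\|\le\|x\|_*$, and the original $H_\alpha$ norm is at most $h^{-\alpha}\|x\|_*$. In this section, $c$ and $C$ depend only on $a$.

For $u\in\mathcal S$, write $\Phi_u=F\circ u$ and $\tau_u(t)=\eta(u_t)$ in the new variables. Then $\Phi_u$ is $\tilde\Lambda$-Lipschitz and $|\tau_u(t)-\tau_v(t)|\le\tilde\ell\,|u_t-v_t|_*$, where $\tilde\Lambda=h^2\Lambda$ and $\tilde\ell=h^{-1-\alpha}\ell$. Enlarge these two constants if necessary so that
$$\tilde\ell\tilde\Lambda=k:=\max\{1,Kh^{1-\alpha}\}.$$
Put $\kappa=hL+h^{1-\alpha}L_G$. The condition on $\mu$ in Theorem 1(c) makes $\kappa$ as small as we need.

For $u,v\in\mathcal S$ we decompose
$$f_u-f_v=g+\rho,\qquad g(t)=\Phi_v(t-\tau_u(t))-\Phi_v(t-\tau_v(t)).\tag{7}$$
Then
$$\|g(t)\|\le k|u_t-v_t|_*,\qquad\|\rho(t)\|\le\kappa|u_t-v_t|_* .\tag{8}$$

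The semigroup is a contraction in $\|\cdot\|_*$. For $0<s\le2$,
$$\|e^{-As}x\|_*\le Cs^{-a}\|x\|,\qquad\|Ae^{-As}x\|_*\le Cs^{-1-a}\|x\|.\tag{9}$$

**Lemma 5.** *Let $0<\delta\le1$.*

*(i) If $I\subset[0,2]$ is an interval of length $\delta$ and $x\in H$, then*
$$\max_{[0,2]}\|\mathcal I(x1_I)\|_*\le C\delta^{1-a}\|x\|,\qquad\int_0^2\|\mathcal I(x1_I)\|_*^2\,dt\le6\,\delta^{3-2a}\|x\|^2 .$$

*(ii) Let $T\le2$. If $\|e(t)\|\le m$ and $\|\int_0^te\|\le m\delta$ on $[0,T]$, then $\|\mathcal Ie\|_*\le Cm\delta^{1-a}$ on $[0,T]$.*

*Proof.* (i) The first bound follows from (9). For the second, put $R_\lambda(t)=\int_{I\cap[0,t]}e^{-\lambda(t-s)}ds$. Since $\frac12\le a<1$,
$$R_\lambda\le\min\{\delta,\lambda^{-1}\}\le2\delta^{2-2a}(1+\lambda)^{1-2a},\qquad\int_0^2R_\lambda\le\delta\min\{2,\lambda^{-1}\}\le\frac{3\delta}{1+\lambda}.$$
So $(1+\lambda)^{2a}\int_0^2R_\lambda^2\le6\delta^{3-2a}$. Now expand $x$ in the eigenbasis.

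(ii) The part of the integral with $s>t-\delta$ is bounded by (9). For $t>\delta$, put $E(s)=\int_0^se$. After integration by parts, the remaining part equals
$$e^{-A\delta}E(t-\delta)-\int_0^{t-\delta}Ae^{-A(t-s)}E(s)\,ds .$$
By (9), its norm is at most $Cm\delta\cdot\delta^{-a}$. ∎

### 3.2. Counting separated solutions

**Proposition 6.** *There are $c,C>0$ such that the following holds if $\kappa\le c$. Let $\varepsilon>0$, and let $\mathcal U\subset\mathcal S$ be a finite nonempty set whose distinct elements satisfy*
$$|u_0-v_0|_*\le\varepsilon,\qquad\max_{[0,1]}\|\mathcal If_u-\mathcal If_v\|_*>\varepsilon/32 .$$
*Then $\log|\mathcal U|\le Ck^p$.*

The bound does not depend on the spectrum of $A$. We prove it by describing each $u\in\mathcal U$ with a random message of expected length $O(k^p)$. Each symbol records a step length and one comparison of two delays.

*Proof.* Order $\mathcal U$. Let $\delta=c_1k^{-p}$, where $c_1\in(0,1]$ will be chosen small in terms of $a$. Thus $k\delta^{1-a}=c_1^{1-a}$. For integers $m\ge0$ put
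$$\delta_m=2^{-m}\delta,\qquad\beta_m=k\varepsilon\delta_m^{1-a}.$$
Put $R=4\tilde\ell\varepsilon$. Let $(U_j,\xi_j)_{j\ge0}$ be independent and uniformly distributed on $[0,1]\times[-R,R]$. The same random numbers are used for all $u\in\mathcal U$.

A Lipschitz curve in a Hilbert space is the integral of its derivative. For each $v\in\mathcal U$, fix a Borel version of $\Phi_v'$ with $\|\Phi_v'\|\le\tilde\Lambda$.

**Step 1: construction of the messages.** We proceed in rounds $j=0,1,\dots$, simultaneously for all $u$. Before round $j$, an active $u$ has a message of $j$ symbols, a time $t_j<1$, and a function $\hat f:[0,t_j)\to H$. We start with $t_0=0$ and maintain two properties.

* **(P1)** Given the random numbers already used, the message determines $t_j$ and $\hat f$.
* **(P2)** $\|\mathcal I(f_u-\hat f)\|_*\le\varepsilon/64$ on $[0,t_j]$.

Each earlier round $i<j$ has also produced, for this $u$, a level $m_i\ge0$, an interval $I_i=[t_i,t_{i+1})$ and a vector $X_i\in H$. Put
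$$w_m=\sum_{i<j,\ m_i=m}\mathcal I(X_i1_{I_i}).$$
Later rounds will not change these functions on $[0,t_j]$.

*Reference solution.* Let $v$ be the first element of $\mathcal U$ with the same current message as $u$. By (P1) and (P2), $\|u-v\|_*\le2\varepsilon$ on $[-r,t_j]$. Let $d$ be the maximum of $\|u-v\|_*$ on $[-r,t_j+\delta]$. By (8) and (9),
$$d\le2\varepsilon+C(k+\kappa)\delta^{1-a}d .$$
So $d\le4\varepsilon$ if $\kappa\le1$ and $c_1$ is small. On $[t_j,t_j+\delta]$ we therefore have, in the notation (7),
$$|\tau_u-\tau_v|\le R,\qquad\|g\|\le4k\varepsilon,\qquad\|\rho\|\le4\kappa\varepsilon.\tag{10}$$

*Step length.* Let $m_j$ be the least $m\ge0$ with
$$\|e^{-A\delta_m}w_m(t_j)\|_*\le60\,\beta_m .\tag{11}$$
It exists because $w_m=0$ for every unused level. Put $t_{j+1}=t_j+\delta_{m_j}$ and $I_j=[t_j,t_{j+1})$.

*Sample.* Put $s=t_j+U_j\delta_{m_j}$ and $\Delta=\tau_v(s)-\tau_u(s)$. Let $\sigma_j=1$ if $0<\xi_j<\Delta$, let $\sigma_j=-1$ if $\Delta<\xi_j<0$, and let $\sigma_j=0$ otherwise. Define
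$$Z_j=2R\,\sigma_j\,\Phi_v'\big(s-\tau_v(s)+\xi_j\big),$$
with $Z_j=0$ if $\sigma_j=0$.

Append the symbol $(m_j,\sigma_j)$ to the message, and set $\hat f=f_v+Z_j$ on $I_j$. This preserves (P1). Let $\bar g_j$ be the mean of $g$ over $I_j$, and put $X_j=\bar g_j-Z_j$. If $t_{j+1}\ge1$, the message is complete and $u$ becomes inactive.

Since $|\Delta|\le R$, the average of $Z_j$ over $\xi_j$ is
$$\int_0^\Delta\Phi_v'(s-\tau_v(s)+\xi)\,d\xi=g(s).$$
The objects $v$, $I_j$ and $\bar g_j$ depend only on earlier random numbers, and $\|Z_j\|\le8k\varepsilon$. Averaging over $U_j$ as well, we get
$$\mathbb E\big[X_j\mid(U_i,\xi_i)_{i<j}\big]=0,\qquad\|X_j\|\le12k\varepsilon.\tag{12}$$

**Step 2: (P2) is preserved for every outcome.** Include round $j$ in the functions $w_m$. On $[0,t_{j+1}]$,
$$\mathcal I(f_u-\hat f)=\mathcal I\rho+\mathcal Ie+\sum_mw_m .$$
Here, on each $I_i$, the functions $\rho$ and $e=g-\bar g_i$ are formed with the reference solution of round $i$.

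By (9) and (10), $\|\mathcal I\rho\|_*\le C\kappa\varepsilon$. The function $e$ is bounded by $8k\varepsilon$ and has mean zero on each $I_i$. Lemma 5(ii) gives $\|\mathcal Ie\|_*\le C\beta_0$.

By Lemma 5(i), a round of level $m$ adds to $w_m$ a function of norm at most $C\beta_m$. By (11), $\|w_m\|_*\le(60+C)\beta_m$ at the end of such a round. Between rounds of level $m$, the norm $\|w_m\|_*$ does not increase. Hence $\|w_m\|_*\le(60+2C)\beta_m$ at all times.

Since $\sum_m\beta_m\le C\beta_0$, we conclude that
$$\|\mathcal I(f_u-\hat f)\|_*\le C(\kappa+c_1^{1-a})\varepsilon\le\varepsilon/64$$
once $c$ and $c_1$ are small. This fixes both constants.

**Step 3: the expected number of rounds.** Fix $u$, and for the moment use only the first $J$ rounds. Let $n_m$ be the number of these rounds that have level $m$. By (12), the terms of $w_m$ are martingale differences in the Hilbert space $L^2(0,2;(H_a,\|\cdot\|_*))$. They are therefore orthogonal in expectation, and Lemma 5(i) gives
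$$\mathbb E\int_0^2\|w_m\|_*^2\,dt\le6\,\delta_m^{3-2a}(12k\varepsilon)^2\,\mathbb En_m=864\,\delta_m\beta_m^2\,\mathbb En_m .$$

In a round $j$ of level $m+1$, condition (11) fails for $m$. So throughout $I_j$, which has length $\delta_m/2$,
$$\|w_m(t)\|_*=\|e^{-A(t-t_j)}w_m(t_j)\|_*\ge\|e^{-A\delta_m}w_m(t_j)\|_*>60\beta_m .$$
It follows that $\int_0^2\|w_m\|_*^2\,dt\ge1800\,\delta_m\beta_m^2\,n_{m+1}$. Hence $\mathbb En_{m+1}\le\frac12\mathbb En_m$. The intervals $I_j$ are disjoint subsets of $[0,2]$, so $n_0\le2/\delta$. Therefore
$$\mathbb En_m\le2^{1-m}/\delta.\tag{13}$$
Letting $J\to\infty$, we see that (13) holds for the whole construction. In particular, all messages are almost surely finite.

**Step 4: counting.** Give the symbol $(m,\sigma)$ the probability $2^{-m-1}/3$. These numbers sum to $1$. Let $e^{-\mathcal L(u)}$ be the product of the probabilities of the symbols in the complete message of $u$. By (13),
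$$\mathbb E\mathcal L(u)\le\sum_m\big(\log3+(m+1)\log2\big)2^{1-m}/\delta\le Ck^p .$$

Suppose the complete message of $u$ is an initial part of that of $v$. Then (P1) and (P2) give $\|\mathcal If_u-\mathcal If_v\|_*\le\varepsilon/32$ on $[0,1]$, so $u=v$. The messages thus form a prefix code, and Kraft's inequality gives $\sum_ue^{-\mathcal L(u)}\le1$. By Jensen's inequality,
$$\log|\mathcal U|\le\frac1{|\mathcal U|}\sum_{u\in\mathcal U}\mathcal L(u).$$
Taking expectations completes the proof. ∎

## 4. The upper bounds

**One unit of time.** We remain in the rescaled variables. Let $\mathcal T\subset\mathcal S$ satisfy $|u_0-v_0|_*\le\varepsilon$ for all $u,v\in\mathcal T$. Apply Proposition 6 to a maximal separated subset. This splits $\mathcal T$ into at most $e^{Ck^p}$ classes, in each of which $\|\mathcal If_u-\mathcal If_v\|_*\le\varepsilon/16$ on $[0,1]$.

Let $P$ project onto the $N(\mu)$ modes whose rescaled eigenvalues are at most $4$. A ball of radius $\varepsilon$ in $(PH,\|\cdot\|_*)$ is covered by $129^{N(\mu)}$ balls of radius $\varepsilon/64$. Subdivide accordingly, so that $\|P(u(0)-v(0))\|_*\le\varepsilon/32$ in each class. On the remaining modes, $e^{-A}$ has norm at most $e^{-4}<1/32$.

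We obtain at most $\exp(C(N(\mu)+k^p))$ classes, in each of which
$$\max_{[0,1]}\|u-v\|_*\le\|u(0)-v(0)\|_*+\frac\varepsilon{16},\qquad\|u(1)-v(1)\|_*\le\frac\varepsilon8 .\tag{14}$$

**One delay interval.** Start with a subset of $\mathcal S$ whose initial segments have diameter at most $\varepsilon/2$. Apply (14) on $1+\lceil r\rceil$ consecutive unit intervals, always with the same $\varepsilon$. Differences within a class are at most $9\varepsilon/16$ on the first interval and at most $3\varepsilon/16$ afterwards. So the hypothesis of (14) persists, and the final segments in each class have diameter at most $\varepsilon/4$.

Now return to the original variables and put $T=h(1+\lceil r/h\rceil)$. We have shown that a bound on the diameter can be halved in time $T$ by splitting into at most $2^D$ classes, where
$$D=C(\alpha)(1+r\mu)\big(1+N(\mu)+(K\mu^{\alpha-1})^p\big).$$

**Proof of Theorem 1(b) and (c).** It remains to construct $\mathcal E$. Below, $C'$ may depend on all the data and on $\mu$. Iterating the last statement, we split $\mathcal S$ into at most $2^{jD}$ classes, in each of which $|u_{jT}-v_{jT}|_\alpha\le C'2^{-j}$. Let $E_j$ contain one solution from each class, and put $T_j=jT+r+1$. By (6) and the shift invariance of $\mathcal S$,
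$$\operatorname{dist}_Y\big(u_t,\{v_{T_j}:v\in E_j\}\big)\le C'(1+j)2^{-j}\qquad(u\in\mathcal S,\ t\ge T_j).\tag{15}$$

Let $\mathcal E$ be the closure in $Y$ of $\{v_t:j\ge0,\ v\in E_j,\ t\ge T_j\}$. It is a compact, positively invariant subset of $\mathcal B$. By (15) and absorption, it attracts exponentially. Since it is closed, it contains the invariant set $\mathcal A$.

Fix $J$. By (15), the points $v_t$ with $t\ge T_J$ lie in $2^{JD}$ balls of radius $C'(1+J)2^{-J}$. The other points lie on at most $(1+J)2^{JD}$ arcs of trajectories, each of duration at most $T_J$. These arcs are uniformly $\nu$-Hölder in $Y$, by (6) and the $(1-\alpha)$-Hölder bound on $\mathcal S$.

Hence $C'(1+J)^22^{J(D+1/\nu)}$ closed balls of radius $C'(1+J)2^{-J}$ cover $\mathcal E$. It follows that $\dim_F\mathcal E\le D+1/\nu$, which proves (3). ∎

**Proof of Theorem 2(a).** By (W), $N(\mu)\le C\mu^{n/2}$.

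If $\alpha\le\frac12$, take $\mu=C(1+L)+K^{4/(n+4-4\alpha)}$. Then $(K\mu^{\alpha-1})^2\le\mu^{n/2}$, so (3) is at most $Cr\mu^{1+n/2}$.

If $\alpha\ge\frac12$, take $\mu=C(1+L)$ and use $\mu(K\mu^{\alpha-1})^p=K^p$. Both cases give the stated bound. ∎

**Proof of Corollary 3.** (a) Absorb the linear damping term of [1] into $A$, which replaces the norms by equivalent ones. By (2), the restriction of $\eta$ to $\mathcal C_{1/2}$ is Lipschitz with $\ell^2\le CL_\eta^2(q+r)$. So (H) and (N) hold with $\alpha=\frac12$.

The solutions given by [1, Theorem 1] belong to $C([0,\infty);H_{1/2})$ and satisfy Duhamel's formula. For data bounded in $X$, Lemma 4(i) shows that $u_r$ is bounded in $\mathcal C_{1/2}$. Thus Theorem 1 applies to $u(r+\cdot)$. Moreover $\mathfrak M\subset X$, and the norm of $Y$ dominates that of $X$. The dimension bound is (3) with $\mu=C(1+L)$ and $p=2$.

(b) The equation in [2] has the form (1). There $F$ is Lipschitz on $H$, the map $G:H_{1/2}\to H$ is Lipschitz on balls, and $\eta$ is Lipschitz on $\mathcal C_0$. Its attractor consists of segments of entire solutions that are uniformly bounded in $H_{1/2}$.

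Precompose $F$ and $G$ with the radial retractions onto large balls of $H$ and $H_{1/2}$, respectively. The modified equation satisfies (H) with $\alpha=\frac12$, and its set $\mathcal A$ contains that attractor. ∎

## 5. The lower bounds

In this section, constants depend only on $A$ and $\alpha$.

### 5.1. Proof of Theorem 2(b)

We use the classical method of counting unstable modes [12]. Let $L\ge100$, and let $P$ project onto the modes with $\lambda_j\le L/2$. Take $\eta\equiv r$, and let $F(x)$ be the radial retraction of $-LPx$ onto the unit ball. Near $0$ the equation is linear, with characteristic equations
$$\zeta+\lambda_j+Le^{-\zeta r}=0\qquad(\lambda_j\le L/2).$$

The interval $[L/8,L/4]$ contains at least $rL/200$ odd multiples $\omega$ of $\pi/r$. For each of them, substitute $\zeta=i\omega+x/r$. It suffices to solve
$$x=-\operatorname{Log}Q(x),\qquad Q(x)=(\lambda_j+i\omega+x/r)/L .$$
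For $|x|\le5$ we have $|Q(x)|\le0.8$ and $\operatorname{Im}Q(x)\ge0.075$, so $|\operatorname{Log}Q(x)|<5$. Brouwer's theorem gives a solution $x$. It satisfies $\operatorname{Re}x>0$ and $-\pi<\operatorname{Im}x<0$. Thus distinct values of $\omega$ give distinct roots $\zeta$, with positive real and imaginary parts.

Sums of the functions $\operatorname{Re}(ze^{\zeta t})e_j$, with small coefficients $z\in\mathbb C$, solve (1) for $t\le0$. They extend to bounded entire solutions. Hence $\mathcal A$ contains a ball of dimension at least $rL\,N(L/2)/100$. By (W), this is at least $c\,rL^{1+n/2}$ for large $L$. ∎

### 5.2. Proof of Theorem 2(c)

The first two modes will act as a clock. The clock directs small changes of the delay into many other modes, one at a time. An error-correcting code ensures that differences between solutions are spread over many of these modes.

By (W), there is $c_0>0$ such that, for every large integer $\mu$, the interval $[c_0\mu,\mu]$ contains at least $c\mu^{n/2}$ eigenvalues, all of index at least $3$. Let $J=1$ or $J=\lfloor c\mu^{n/2}\rfloor$. Choose $J$ of the corresponding basis vectors $\psi_1,\dots,\psi_J$, with eigenvalues $\mu_1,\dots,\mu_J$. Let $\Pi$ project onto $\operatorname{span}(e_1,e_2)$, and let $P$ project onto $\operatorname{span}(e_1,e_2,\psi_1,\dots,\psi_J)$.

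We construct an equation with
$$M,L,L_*\le C,\qquad\operatorname{Lip}\eta\le C\mu^{1-\alpha}\sqrt J,\qquad\dim_H\mathcal A\ge c\,r\mu J.\tag{16}$$

**Step 1: the nonlinearity.** Divide $\mathbb R$ into *cells* $[k/\mu,(k+1)/\mu)$, $k\in\mathbb Z$. Divide each cell into $3J$ *slots* of length $w=1/(3J\mu)$. For $1\le i\le J$, put $\psi(\theta)=\psi_i$ on slots $i$ and $2J+i$ of every cell. Put $\psi=0$ on the middle third of every cell.

Let $S$ be the continuous function that equals the left endpoint of each slot on the first half of that slot and has slope $2$ on the second half. Define
$$\mathbf c(t)=\cos(2\pi t)e_1+\sin(2\pi t)e_2,\qquad\Gamma(\theta)=(\dot{\mathbf c}+A\mathbf c)(S(\theta))+\operatorname{dist}(\theta,w\mathbb Z)\,\psi(\theta).$$
The function $\Gamma$ is $1$-periodic, bounded by $C$ and $C$-Lipschitz. If $\theta$ and $\theta+\sigma$ lie in the first half of the same slot, then
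$$\Gamma(\theta+\sigma)=\Gamma(\theta)+\sigma\psi(\theta).\tag{17}$$

Let $\bar u(t)=\int_{-\infty}^te^{-A(t-s)}\Gamma(s)\,ds$, the periodic solution of $\dot u+Au=\Gamma$. Since $|S(\theta)-\theta|\le w$, we have $\|\Pi\bar u-\mathbf c\|_{C^1}\le Cw$. Also $\|(1-\Pi)\bar u\|\le w/(c_0\mu)$, so the equation gives $\|(1-\Pi)\dot{\bar u}\|\le Cw$. Hence
$$\|\dot{\bar u}\|_\alpha\le C+C\mu^\alpha w\le C .$$

For $|t-t'|\le\frac12$ we have $\|\mathbf c(t)-\mathbf c(t')\|\ge4|t-t'|$. So any curve $x$ within $C^1$-distance $1$ of $\mathbf c$ satisfies
$$\|x(t)-x(t')\|\ge3|t-t'|\qquad(|t-t'|\le\tfrac12).\tag{18}$$
For large $\mu$, the map $\Pi\bar u(\theta)\mapsto\Gamma(\theta+r/2)$ is therefore well defined and $C$-Lipschitz.

By Kirszbraun's theorem and a radial retraction, it extends to a $C$-Lipschitz map $F_0:\Pi H\to PH$ bounded by $C$. Put $F=F_0\circ\Pi$. Since $\|\Pi x\|\le\lambda_2^{1/2}\|x\|_{-1/2}$, we have $M,L,L_*\le C$.

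**Step 2: the code.** There is a set $\mathcal W\subset\{0,1\}^J$ with $|\mathcal W|\ge e^{J/8}$ whose distinct elements differ in at least $J/4$ coordinates. This is the Gilbert–Varshamov argument: choose words greedily, noting that a Hamming ball of radius $J/4$ has at most $2^Je^{-J/8}$ points by Hoeffding's inequality.

Put $m=\lfloor r\mu\rfloor-1\ge r\mu/2$. For $\omega=(\omega_k)\in\mathcal W^{\mathbb Z}$ and a small $\epsilon>0$, define
$$y_k=\epsilon\sum_{j\ge0}5^{-j}\omega_{k+jm}\in\mathbb R^J .$$
Let $y'$ correspond to $\omega'$. Suppose $j$ is the first index at which the series for $y_{k-m}$ and $y'_{k-m}$ differ. Then, in the Euclidean and maximum norms,
$$\|y_{k-m}-y'_{k-m}\|_{\ell^2}\ge\epsilon5^{-j}\sqrt J\,\big(\tfrac12-\tfrac14\big),\qquad\|y_k-y_k'\|_{\ell^\infty}\le\tfrac{25}4\,\epsilon5^{-j}.$$
If there is no such index, both differences vanish. In all cases,
$$\|y_k-y_k'\|_{\ell^\infty}\le25J^{-1/2}\|y_{k-m}-y'_{k-m}\|_{\ell^2}.\tag{19}$$

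**Step 3: a family of entire functions of time.** For each $i$, choose a smooth function $\chi_i:[0,1/\mu]\to[0,1]$ with $|\chi_i'|\le4/w$, as follows. It rises from $0$ to $1$ on a compact subinterval of the open first half of slot $i$. It falls back to $0$ on a compact subinterval of the open first half of slot $2J+i$. Elsewhere it is locally constant.

For $0\le s\le1/\mu$ put
$$z^\omega(k/\mu+s)=\sum_iy_{k,i}\,\chi_i(s)e^{-\mu_is}\psi_i,\qquad\sigma^\omega(k/\mu+s)=\sum_iy_{k,i}\,\chi_i'(s)e^{-\mu_is}.$$
At any time, at most one term of the second sum is nonzero. Hence $\dot z^\omega+Az^\omega=\sigma^\omega\psi$.

Choose $\epsilon$ so small that the following hold for all $\omega$:

* $|\sigma^\omega|\le\frac12$;
* $\sigma^\omega$ is $1$-Lipschitz, and $z^\omega$ is $1$-Lipschitz in $H_\alpha$;
* if $\sigma^\omega(t)\ne0$, then $t$ and $t+\sigma^\omega(t)$ lie in the first half of the same slot.

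Put $u^\omega=\bar u+z^\omega$ and $\tau^\omega=r/2-\sigma^\omega\in[0,r]$. Since $\Pi u^\omega=\Pi\bar u$, identity (17) gives
$$\dot u^\omega(t)+Au^\omega(t)=\Gamma(t+\sigma^\omega(t))=F\big(u^\omega(t-\tau^\omega(t))\big).\tag{20}$$

**Step 4: the delay functional.** Define the seminorm
$$[\varphi]=\max_{-r\le\theta\le-1/(3\mu)}\Big\|3\mu\int_\theta^{\theta+1/(3\mu)}P\varphi(s)\,ds\Big\|_\alpha\le|\varphi|_\alpha .$$
We claim that, for all $\omega,\omega',t,t'$,
$$|\tau^\omega(t)-\tau^{\omega'}(t')|\le\ell_0\,[u_t^\omega-u_{t'}^{\omega'}],\qquad\ell_0=C\mu^{1-\alpha}\sqrt J.\tag{21}$$

First let $t=t'$ lie in cell $k$. Then cell $k-m$ is contained in $[t-r,t]$. On its middle third, every $\chi_i$ equals $1$ and $e^{-\mu_is}\ge e^{-1}$. Averaging over this third gives
$$[u_t^\omega-u_t^{\omega'}]\ge e^{-1}(c_0\mu)^\alpha\|y_{k-m}-y'_{k-m}\|_{\ell^2}.$$
On the other hand, by (19),
$$|\tau^\omega(t)-\tau^{\omega'}(t)|\le\frac4w\|y_k-y_k'\|_{\ell^\infty}\le300\,\mu\sqrt J\,\|y_{k-m}-y'_{k-m}\|_{\ell^2}.$$
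This proves (21) for equal times.

Integer time shifts permute the pairs $(u^\omega,\tau^\omega)$, so in general we may assume $|t-t'|\le\frac12$. The moving average $t\mapsto3\mu\int_{t-1/(3\mu)}^t\Pi\bar u$ is within $C/\mu$ of $\mathbf c$ in $C^1$. By (18),
$$|t-t'|\le C\,[u_t^\omega-u_{t'}^{\omega'}].$$
We also have $|\tau^{\omega'}(t)-\tau^{\omega'}(t')|\le|t-t'|$ and $[u_t^{\omega'}-u_{t'}^{\omega'}]\le C|t-t'|$. The triangle inequality and the case of equal times now give (21), with a larger $C$.

Define, by McShane's formula,
$$\eta(\varphi)=\min\Big\{r,\ \inf_{\omega,t}\big(\tau^\omega(t)+\ell_0[\varphi-u_t^\omega]\big)\Big\}.$$
This map takes values in $[0,r]$ and is $\ell_0$-Lipschitz on $\mathcal C_\alpha$. By (21), $\eta(u_t^\omega)=\tau^\omega(t)$. By (20), every $u^\omega$ is a bounded entire solution of (1). Hence $u_0^\omega\in\mathcal A$.

**Step 5: the dimension.** The map $u_0^\omega\mapsto(y_{-m},\dots,y_{-1})$ is Lipschitz, because these coefficients can be read off at the midpoints of the cells. Its image is
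$$\Big\{\epsilon\sum_{j\ge0}5^{-j}v_j:\ v_j\in\mathcal W^m\Big\}\subset\mathbb R^{mJ}.$$
This compact set is the disjoint union of $|\mathcal W|^m$ copies of itself, each scaled by $1/5$. Its Hausdorff dimension is therefore
$$\frac{m\log|\mathcal W|}{\log5}\ge\frac{mJ}{13}.$$
This proves (16).

Finally, let $\ell$ be large. If $\alpha\le\frac12$, take $J\asymp\mu^{n/2}$ and $\mu=\lfloor c\,\ell^{4/(n+4-4\alpha)}\rfloor$. If $\alpha\ge\frac12$, take $J=1$ and $\mu=\lfloor c\,\ell^{1/(1-\alpha)}\rfloor$. For small $c$, both choices give $\ell_0\le\ell$ and $\mu J\asymp\ell^\gamma$. This proves Theorem 2(c). ∎

**Remark (the endpoint).** Steps 1–5 remain valid for $\alpha=1$. With $J=1$, the constants $M,L,L_*,\ell_0$ then stay bounded as $\mu\to\infty$, while $\dim_H\mathcal A\ge c\,r\mu$. So for delays that are only Lipschitz on $C([-r,0];D(A))$, there is no dimension bound in terms of $A,r,M,L,L_*,\ell$. The restriction $\alpha<1$ in Theorem 1(c) cannot be removed.
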